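\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{The exponential growth rate of the length of polynomial gradient trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The length of polynomial gradient trajectories}
\institute{}
\maketitle

\begin{abstract}
How long can a gradient trajectory of a polynomial of degree~$d$ be if it stays in the unit ball of~$\R^n$?
Up to factors polynomial in~$n$, the best upper bound so far is~$(3d-4)^{n-1}$, due to D'Acunto and Kurdyka, while the standard examples have length~$\lfloor d/2\rfloor^{n-1}$.
We close this exponential gap by improving both sides: for every fixed~$d\geq 3$, the answer is~$(d-1)^{n+o(n)}$.
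The upper bound controls the whole integral of the reciprocal minimal slope, and we obtain it by counting points on a random complex curve.
For the lower bound, we construct a polynomial whose gradient flow steps through exponentially many critical points of a sum of Chebyshev polynomials.
\end{abstract}

\section{Introduction}

Following the gradient is the most basic way to optimize a smooth function.
The length of the resulting trajectory measures the efficiency of this method without reference to step sizes or to the scale of the objective.
{\L}ojasiewicz~\cite{Loj84} proved that bounded gradient trajectories of analytic functions have finite length, Kurdyka~\cite{Kur98} extended this to o-minimal structures, and D'Acunto and Kurdyka~\cite{DK21} showed that the bound is uniform in definable families.
In particular, the quantity
\[
D(n,d)\coloneqq\sup\bigl\{\operatorname{length}(\gamma)\colon \gamma\colon[0,T]\to B,\ \dot\gamma=\nabla f(\gamma),\ \deg f\leq d\bigr\}
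\]
is finite, where~$B$ is the closed unit ball of~$\R^n$ and~$f$ ranges over real polynomials.
Its growth in the dimension has remained open, even as far as the base of the exponential is concerned.

Length bounds have many uses.
In the form of the Kurdyka--{\L}ojasiewicz inequality~\cite{BDLM10}, they underlie convergence proofs for non-convex descent methods~\cite{ABS13,Jos23}.
In real algebraic geometry, they yield bounds on geodesic diameters~\cite{DK06} and explicit versions~\cite{DK21} of Yomdin's quantitative Sard theorem~\cite{Yom83}.
The corresponding question for convex functions has been studied since the work of Manselli and Pucci~\cite{MP91}, see also~\cite{GBR21}.

D'Acunto and Kurdyka compare a trajectory with the \emph{talweg}, the curve formed by the points of smallest slope on the level sets of~$f$.
By estimating the degree of this curve, they obtain~\cite{DK21}
\begin{equation}\label{eq:DK}
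D(n,d)\leq c_n\bigl((3d-4)^{n-1}+2(3d-3)^{n-2}\bigr),
\end{equation}
where~$c_n=\OO(\sqrt n)$ is explicit.
The best lower bounds that we are aware of come from small perturbations of~$-\sum_i(x_{i+1}-T_{\lfloor d/2\rfloor}(x_i))^2$, where~$T_k$ is the Chebyshev polynomial of degree~$k$, see~\cite{DK21}.
For~$d=4$, this is essentially Nesterov's Chebyshev--Rosenbrock function~\cite{Jar13}.
These examples spend half of the degree on the square and give length about~$\lfloor d/2\rfloor^{n-1}$.
For cubic polynomials, the two bounds place the base of the exponential anywhere between~$1$ and~$5$.

\subsubsection{Our results.}
We determine the base for every degree.

\begin{theorem}\label{thm:main}
For every fixed~$d\geq3$, we have~$\lim_{n\to\infty}D(n,d)^{1/n}=d-1$.
More precisely,
\[
(d-1)^{\,n-\OO_d(n\log\log n/\log n)}\ \leq\ D(n,d)\ \leq\ \OO_d(n^{11}\log^3 n)\cdot(d-1)^n.
\]
\end{theorem}

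Thus, trajectories can be about as long as the B\'ezout bound on the number of isolated critical points, but not much longer.
The upper bound is a consequence of a stronger statement, which is uniform in the degree.
For~$t\in f(B)$, let
\[
m(t)\coloneqq\min\{\|\nabla f(x)\|\colon x\in B,\ f(x)=t\}
\]
be the minimal slope at level~$t$.

\begin{theorem}\label{thm:upper}
For all~$n,d\geq2$ and every non-constant polynomial~$f\colon\R^n\to\R$ of degree at most~$d$,
\[
\Lambda_f\coloneqq\int_{f(B)}\frac{dt}{m(t)}\ \leq\ \OO\bigl(n^{11}\log^3(nd)\bigr)\cdot(d-1)^n.
\]
\end{theorem}

A primitive~$\varphi$ of~$1/m$ is the optimal function in the Kurdyka--{\L}ojasiewicz inequality~$\varphi'(f(x))\|\nabla f(x)\|\geq1$ on~$B$, and Theorem~\ref{thm:upper} bounds its total increase.
It therefore applies to every rule for choosing an ascent direction that satisfies an angle condition, and it yields a quantitative Sard theorem.

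\begin{corollary}\label{cor}
Let~$f$ be as in Theorem~\ref{thm:upper}, let~$U$ be the bound given there, and let~$\varepsilon>0$.
\begin{enumerate}
\item Every piecewise~$C^1$ curve~$\gamma$ in~$B$ that avoids the critical points of~$f$ and satisfies~$\nabla f(\gamma)^\top\dot\gamma\geq\varepsilon\|\nabla f(\gamma)\|\|\dot\gamma\|$ has length at most~$U/\varepsilon$.
\item The set~$\{f(x)\colon x\in B,\ \|\nabla f(x)\|\leq\varepsilon\}$ has Lebesgue measure at most~$\varepsilon U$.
\end{enumerate}
\end{corollary}

The equations of the talweg involve second derivatives, which drives up its degree.
We work instead with the complex curve~$\lambda\nabla f(x)=Ax+b$ for random~$A$ and~$b$, whose degree has the right order.
Lelong's volume bound~\cite{Lel57} shows that points of small slope produce points on this curve in expectation, and Jensen's formula limits the number of such points.
The degree of the talweg enters only through its logarithm.

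For the lower bound, we use the critical points of~$\sum_iT_d(y_i)$ as a memory that holds almost one digit in base~$d-1$ per variable.
Moving one part of a state at a time through exponentially many configurations is familiar from Klee--Minty cubes~\cite{KM72}, and Disser and Mosis~\cite{DM25} steer such a walk on the hypercube by polynomial terms that vanish at the vertices.
Our steering terms likewise vanish at the stored states.
To keep the degree constant, we evaluate them with auxiliary variables, and to keep the number of these variables small, we let all parts of the memory share one steering term.

\subsubsection{Notation.}
Norms are Euclidean, also on~$\C^n$, and~$\xi^\top x=\sum_i\xi_ix_i$ is bilinear.
Logarithms are natural and~$\log^+\coloneqq\max\{\log,0\}$.
Constants in~$\OO(\cdot)$ are absolute, while those in~$\OO_d(\cdot)$ may depend on~$d$.
We write~$\DD(c,r)$ for the open disc in~$\C$ with center~$c$ and radius~$r$.
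The operator~$dd^c$ is normalized such that~$dd^c\log|w|$ is the unit point mass at~$0\in\C$.
Then~$\omega\coloneqq dd^c\log\sqrt{1+\|z\|^2}$ is the Fubini--Study form in which projective lines have area one.

\section{Trajectories and talwegs}\label{sec:talweg}

In this section and the next, we fix a polynomial~$f$ as in Theorem~\ref{thm:upper} and write~$\Lambda(E)\coloneqq\int_Edt/m(t)$ for measurable~$E\subseteq f(B)$.
We first recall the well-known comparison between lengths and minimal slopes~\cite{Kur98,DK21}.

\begin{proposition}\label{prop:compare}
Every curve as in Corollary~\ref{cor}(i) has length at most~$\Lambda_f/\varepsilon$.
In particular, every gradient trajectory of~$f$ in~$B$ has length at most~$\Lambda_f$.
\end{proposition}
\begin{proof}
The function~$t=f\circ\gamma$ is non-decreasing and~$\varepsilon\|\dot\gamma\|\leq\dot t/m(t)$, so the first claim follows by integration.
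A non-constant trajectory contains no critical point and satisfies the angle condition with~$\varepsilon=1$.
\qed
\end{proof}

We need a rough bound on the complexity of the talweg.

\begin{lemma}\label{lem:talweg}
There are an integer~$M\geq nd$ with~$\log M=\OO(n^2\log(nd))$ and a map~$\hat x\colon f(B)\to B$ with~$f(\hat x(t))=t$ and~$\|\nabla f(\hat x(t))\|=m(t)$ such that the following hold.
\begin{enumerate}
\item For each~$i$, there is a non-zero polynomial~$P_i(t,y)$ of degree at most~$M$ with~$P_i(t,\hat x_i(t))=0$ for all~$t\in f(B)$.
\item There is a set~$C_0\subseteq f(B)$ of at most~$M$ points, including both endpoints of~$f(B)$, such that~$\hat x$ is analytic and~$m$ is positive and monotone on each component of~$f(B)\setminus C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let~$\hat x(t)$ minimize~$(\|\nabla f(x)\|^2,x_1,\dots,x_n)$ lexicographically over all~$x\in B$ with~$f(x)=t$.
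Consider one of the functions~$\hat x_1,\dots,\hat x_n,m^2$.
Its graph in the~$(t,y)$-plane is defined by a formula with two blocks of~$n$ quantified variables and~$\OO(n)$ polynomials of degree at most~$2d$.
By quantifier elimination~\cite[Theorem~14.16]{BPR06}, it has a quantifier-free description in which the number and the degrees of the polynomials are at most~$(nd)^{\OO(n^2)}$.
Let~$P$ be the square-free part of the product of the non-zero polynomials in this description.
Since the graph has empty interior,~$P$ vanishes on it.

Cut~$f(B)$ at the real roots of the leading coefficient and of the discriminant of~$P$ with respect to~$y$.
Over each remaining interval, the real zeros of~$P$ form disjoint analytic branches, and all polynomials of the description have constant sign on each branch.
Hence, our function coincides with one of the branches.
By B\'ezout's theorem, applied to the irreducible factors of~$P$ and their~$t$-derivatives, the non-constant branches have at most~$(\deg P)^2$ stationary points in total.
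After cutting at these as well, the function is analytic and monotone on each interval.

Doing this for all~$n+1$ functions takes~$(nd)^{\OO(n^2)}$ cuts.
On each resulting open interval, the non-negative, monotone, analytic function~$m^2$ is either positive or identically zero.
Sard's theorem excludes the latter.
\qed
\end{proof}

The following estimates will restrict our attention to~$\OO(\log M)$ dyadic scales.

\begin{lemma}\label{lem:apriori}
We have~$\Lambda_f\leq2nM$.
Moreover, for all~$c\in\R$ and~$\alpha>0$,
\[
\Lambda\bigl(\{t\in f(B)\colon|t-c|\leq\alpha\,m(t)\}\bigr)=\OO(M^5\sqrt\alpha).
\]
\end{lemma}
\begin{proof}
Let~$I_i\coloneqq\{t\in f(B)\setminus C_0\colon\hat x_i'(t)\neq0\}$.
Make~$P_i$ square-free and remove all factors that involve only one of the two variables.
By continuity,~$P_i(t,\hat x_i(t))=0$ still holds on~$I_i$.
Now~$P_i$ vanishes identically on no line~$t=\text{const}$ or~$y=\text{const}$.
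In particular,~$\hat x_i$ takes each value at most~$M$ times on~$I_i$, so
\begin{equation}\label{eq:subst}
\int_{I_i}g(\hat x_i(t))\,|\hat x_i'(t)|\,dt\leq M\int_{-1}^1g(y)\,dy
\end{equation}
for all measurable~$g\geq0$.
Differentiating~$f(\hat x(t))=t$ gives~$1/m\leq\sum_i|\hat x_i'|$.
Together with~\eqref{eq:subst} for~$g=1$, this proves the first claim.

Fix~$i$ with~$I_i\neq\emptyset$.
Let~$Z\subseteq\C$ consist of~$0$, the roots of~$P_i(c,\cdot)$, and the roots of the leading coefficient and of the discriminant of~$P_i$ with respect to~$t$.
Then~$|Z|=\OO(M^2)$.
Let~$t\in I_i$ be such that~$y_0\coloneqq\hat x_i(t)$ has distance~$\delta>0$ from~$Z$.
The local inverse of~$\hat x_i$ extends to a holomorphic function~$\tau$ on~$\DD(y_0,\delta)$ with~$P_i(\tau(y),y)=0$.
This function omits the value~$c$ and takes every value at most~$M$ times.
Hence, the image of a holomorphic branch of~$\log(\tau-c)$ contains no disc of radius greater than~$\pi M$.
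By Bloch's theorem, it contains a disc whose radius is an absolute constant times~$\delta|\tau'(y_0)|/|t-c|$.
Since~$\tau'(y_0)=1/\hat x_i'(t)$, we obtain~$1/|t-c|=\OO(M)\,|\hat x_i'(t)|/\delta$.
Bounding a minimum by the geometric mean, we get
\[
\min\Bigl\{|\hat x_i'(t)|,\frac{\alpha}{|t-c|}\Bigr\}\leq\OO(\sqrt{M\alpha})\,\frac{|\hat x_i'(t)|}{\sqrt{\operatorname{dist}(\hat x_i(t),Z)}}.
\]
By~\eqref{eq:subst} and~$\int_{-1}^1\operatorname{dist}(y,Z)^{-1/2}dy\leq4|Z|$, the left-hand side has integral~$\OO(M^{7/2}\sqrt\alpha)$.
On the set in the statement, we have~$1/m\leq\sum_i\min\{|\hat x_i'|,\alpha/|t-c|\}$ almost everywhere.
Summing over the~$n\leq M$ coordinates completes the proof.
\qed
\end{proof}

\section{An upper bound via random complex curves}\label{sec:upper}

In Section~\ref{sec:curve}, we define a random curve~$\Gamma$ and a way of counting certain points on it.
We show in Section~\ref{sec:many} that well-separated levels of small slope make the expected count large.
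In Section~\ref{sec:few}, we bound the count on each individual curve in terms of a measure of total mass~$\OO(n)(d-1)^n$.
Finally, in Section~\ref{sec:proofupper}, we group the levels such that no part of this measure is charged too often.
Throughout, we set~$R\coloneqq4n$.

\subsection{A random curve of small degree}\label{sec:curve}

We write~$z=(x,\xi)$ for the points of~$\C^{2n}\subseteq\PP^{2n}$.
Let~$\Pi\subseteq\PP^{2n}$ be a projective subspace of codimension~$n$, drawn from the unitarily invariant distribution.
Almost surely, its affine part has the form~$\xi=Ax+b$ with~$A$ invertible.
We define
\[
\Gamma\coloneqq\{(x,\lambda)\in\C^n\times\C\colon\lambda\nabla f(x)=Ax+b\}.
\]
On~$\Gamma$, we consider the functions~$t\coloneqq f(x)$,~$\xi\coloneqq\lambda\nabla f(x)$, and~$z\coloneqq(x,\xi)$.
They satisfy
\begin{equation}\label{eq:contact}
\lambda\,dt=\xi^\top dx.
\end{equation}

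\begin{lemma}\label{lem:curve}
Almost surely,~$\Gamma$ is a smooth irreducible curve, and the following hold on its smooth compactification~$\bar\Gamma$.
The meromorphic functions~$t$ and~$\lambda$ are non-constant,~$\deg\lambda\leq(d-1)^n$, and the map~$z\colon\bar\Gamma\to\PP^{2n}$ has degree~$\int_{\bar\Gamma}z^*\omega\leq n(d-1)^{n-1}$.
\end{lemma}
\begin{proof}
The set~$\Gamma$ is the preimage of~$\Pi$ under the map~$(x,\lambda)\mapsto(x,\lambda\nabla f(x))$ on~$\C^{n+1}$, whose image has dimension~$n+1$.
By Bertini's theorems, the preimage of a general subspace is smooth, and it is irreducible if the codimension of the subspace is smaller than the dimension of the image~\cite[Theorem~3.3.1]{Laz04}.
At the point~$(-A^{-1}b,0)\in\Gamma$, the function~$\lambda$ is a local coordinate and~$dt/d\lambda=\nabla f^\top A^{-1}\nabla f$, which is non-zero for general~$A$ and~$b$.

A general fiber of~$\lambda$ lies in~$\Gamma$ and is the solution set of~$n$ equations of degree at most~$d-1$ in~$x$.
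By B\'ezout's theorem, it has at most~$(d-1)^n$ points.
Since~$\xi=Ax+b$ on~$\Gamma$, a general hyperplane in~$\PP^{2n}$ imposes one affine equation on~$x$.
This leaves~$n$ equations of degree at most~$d-1$ in~$n-1$ variables and of degree at most one in~$\lambda$.
By the bihomogeneous B\'ezout theorem, they have at most~$n(d-1)^{n-1}$ isolated solutions.
\qed
\end{proof}

For~$c\in\R$ and~$a,r>0$, we define
\[
N_\Gamma(c,a,r)\coloneqq\frac1{2\pi}\int_0^{2\pi}\#\bigl\{(x,\lambda)\in\Gamma\colon\lambda(t-c)=ae^{\mathrm i\theta},\ \|z\|<R,\ |t-c|<r\bigr\}\,d\theta.
\]

\subsection{Many points in expectation}\label{sec:many}

\begin{proposition}\label{prop:many}
Let~$c\in\R$ and~$a,r>0$, and write~$s(t)\coloneqq a\log|t-c|$.
Let~$t_1,\dots,t_k\in f(B)\setminus\{c\}$ satisfy
\[
a\,m(t_j)\leq|t_j-c|,\qquad s(t_j)+R^2\leq a\log r,\qquad|s(t_i)-s(t_j)|\geq2R^2
\]
for all~$j$ and all~$i\neq j$.
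Then~$\EE[N_\Gamma(c,a,r)]\geq k/(5R^2)$.
\end{proposition}
\begin{proof}
Fix~$\theta$ and consider the complex submanifold
\[
Y\coloneqq\Bigl\{\Bigl(x,\frac{ae^{\mathrm i\theta}\nabla f(x)}{f(x)-c}\Bigr)\colon x\in\C^n,\ f(x)\neq c\Bigr\}\subseteq\C^{2n}
\]
of dimension~$n$.
The points of~$Y\cap\Pi$ correspond bijectively to the points of~$\Gamma$ with~$\lambda(t-c)=ae^{\mathrm i\theta}$.
Let~$z_j\in Y$ be the point above~$\hat x(t_j)$.
By the first assumption,~$\|z_j\|\leq\sqrt2$.
Let~$\varrho_j$ denote the distance from~$z_j$ within~$Y$, measured by the Euclidean length of paths, and let~$U_j\coloneqq\{\varrho_j<R-2\}$.

On~$U_j$, we have~$\|z\|<R$ and therefore
\[
|d(s\circ f)|\leq\Bigl|\frac{a\,df}{f-c}\Bigr|=|\xi^\top dx|\leq R\|dz\|.
\]
It follows that~$|s\circ f-s(t_j)|<R^2$ on~$U_j$.
Hence, the sets~$U_j$ are pairwise disjoint and satisfy~$|f-c|<r$.
They are also relatively compact in~$Y$, because~$|f-c|$ is bounded away from zero on each of them.

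We bound their volume by the usual monotonicity argument behind Lelong's inequality.
As~$Y$ is a minimal submanifold of real dimension~$2n$, the divergence theorem for the field~$\chi(\varrho_j)(z-z_j)$ and the inequality~$\|z-z_j\|\leq\varrho_j$ give
\[
2n\int_Y\chi(\varrho_j)\leq-\int_Y\varrho_j\,\chi'(\varrho_j)
\]
for every smooth non-increasing~$\chi$ with compact support in~$[0,R-2)$.
This says that~$\rho^{-2n}\operatorname{vol}\{\varrho_j<\rho\}$ is non-decreasing for~$\rho\leq R-2$.
Its limit for~$\rho\to0$ is~$\pi^n/n!$, so~$\operatorname{vol}(U_j)\geq\pi^n(R-2)^{2n}/n!$.

Relative to the Euclidean K\"ahler form,~$\omega$ has one eigenvalue~$\pi^{-1}(1+\|z\|^2)^{-2}$, and all other eigenvalues equal~$\pi^{-1}(1+\|z\|^2)^{-1}$.
By interlacing, the restriction of~$\omega^n$ to~$Y$ is at least~$n!\,\pi^{-n}(1+\|z\|^2)^{-n-1}$ times the volume form.
The Crofton formula in complex projective space, see e.g.~\cite{How93}, states that~$\EE[\#(U_j\cap\Pi)]=\int_{U_j}\omega^n$.
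Thus,
\[
\EE[\#(U_j\cap\Pi)]\geq\frac{(R-2)^{2n}}{(1+R^2)^{n+1}}=\frac1{R^2}\cdot\frac{(1-\frac1{2n})^{2n}}{(1+\frac1{16n^2})^{n+1}}\geq\frac1{5R^2}.
\]
We obtain the statement by summing over~$j$ and averaging over~$\theta$.
\qed
\end{proof}

\subsection{Few points on each curve}\label{sec:few}

The measure in the next statement does not depend on~$c$,~$a$, or~$r$.
This will allow us to add up the counts for many different centers~$c$.

\begin{proposition}\label{prop:few}
For every~$\Gamma$ as in Lemma~\ref{lem:curve}, there is a measure~$\nu$ on~$\C$ of total mass at most~$5n(d-1)^n$ such that
\[
N_\Gamma(c,a,r)\leq3\log(\rho/r)\,\nu(\DD(c,\rho))
\]
for all~$c\in\R$, all~$a,r>0$, and all~$\rho\geq4r\max\{1,R^3/a\}$.
\end{proposition}
\begin{proof}
On~$\bar\Gamma$, define~$\psi\coloneqq3\log^+(\|z\|/R)$ and~$h\coloneqq|\lambda|e^{-\psi}$.
The function~$\psi$ is subharmonic wherever~$z$ is finite.
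Near a pole of~$z$ of order~$k$ with local coordinate~$w$, the function~$\psi+3k\log|w|$ is subharmonic.
Hence,~$dd^c\psi=\mu-3(z)_\infty$, where~$(\cdot)_\infty$ denotes the polar divisor and~$\mu$ is a non-negative measure of mass~$3\deg z$.
We set
\[
\tilde\nu\coloneqq(\lambda)_\infty+\mu+z^*\omega
\]
and let~$\nu$ be the push-forward of~$\tilde\nu$ under~$t$, restricted to~$\C$.
By Lemma~\ref{lem:curve}, its mass is at most~$(d-1)^n+4n(d-1)^{n-1}\leq5n(d-1)^n$.

We need two properties of~$h$.
First,~$dd^c\log h\geq-\tilde\nu$ by construction.
Second,~\eqref{eq:contact} gives~$h^2|dt|^2\leq e^{-2\psi}\|z\|^2\|dz\|^2$.
As area forms,~$\|dz\|^2\leq\pi(1+\|z\|^2)^2z^*\omega$, and we have~$e^{-2\psi}\|z\|^2(1+\|z\|^2)^2\leq4R^6$.
With~$V\coloneqq\nu(\DD(c,\rho))$, this yields
\begin{equation}\label{eq:area}
\int_{\DD(c,\rho)}\ \sum_{p\in t^{-1}(w)}h(p)^2\ d\!\operatorname{area}(w)\leq4\pi R^6V,
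\end{equation}
where fibers of~$t\colon\bar\Gamma\to\PP^1$ are counted with multiplicity.

On~$t^{-1}(\C)$, consider
\[
v_1\coloneqq\log^+\frac{h\,|t-c|}{a}\qquad\text{and}\qquad v_2\coloneqq\log^+\frac{2rh}{a}.
\]
If a function~$v$ satisfies~$dd^cv\geq-\tilde\nu$, then so does~$\max\{v,0\}$.
Indeed, for a local potential~$g$ of~$\tilde\nu$, the function~$\max\{v+g,g\}$ is subharmonic.
Therefore,~$dd^cv_i\geq-\tilde\nu$ for~$i\in\{1,2\}$.

On the open set~$\Omega\coloneqq\{p\in\Gamma\colon\|z\|<R\}$, we have~$v_1=\log^+|\phi|$ for the non-constant holomorphic function~$\phi\coloneqq\lambda(t-c)/a$.
Since~$\log^+|\phi|$ is the mean of~$\log|\phi-e^{\mathrm i\theta}|$ over~$\theta$, the restriction~$\eta$ of~$dd^cv_1$ to~$\Omega$ is the mean of the counting measures, with multiplicity, of the solutions of~$\phi=e^{\mathrm i\theta}$.
Thus,~$dd^cv_1\geq\eta-\tilde\nu$ and~$(t_*\eta)(\DD(c,r))\geq N_\Gamma(c,a,r)$.

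Let~$u_i(w)\coloneqq\sum_{p\in t^{-1}(w)}v_i(p)\geq0$.
Summation over the fibers of a finite branched covering commutes with~$dd^c$, so
\[
dd^cu_1\geq t_*\eta-\nu\qquad\text{and}\qquad dd^cu_2\geq-\nu.
\]
Let~$\bar u_i(q)$ be the mean of~$u_i$ on the circle~$|w-c|=q$.
Jensen's formula states that~$\bar u_i(q_2)-\bar u_i(q_1)=\int_{q_1}^{q_2}(dd^cu_i)(\DD(c,q))\,dq/q$.
Using~$\bar u_1(r)\geq0$, and that~$u_1=u_2$ on the circle of radius~$2r$, we get
\begin{equation}\label{eq:jensen}
\bigl(N_\Gamma(c,a,r)-V\bigr)\log2\ \leq\ \bar u_1(2r)\ =\ \bar u_2(2r)\ \leq\ \bar u_2(q)+V\log\frac{\rho}{2r}
\end{equation}
for all~$q\in[2r,\rho]$.

The annulus~$\rho/2\leq|w-c|<\rho$ has area~$3\pi\rho^2/4$.
By~\eqref{eq:area} and~$\log^+y\leq y^2/2$, there is~$q\in[\rho/2,\rho)$ with
\[
\bar u_2(q)\leq\frac12\Bigl(\frac{2r}a\Bigr)^2\frac{16R^6}{3\rho^2}\,V\leq V,
\]
where we used~$\rho\geq4rR^3/a$.
As~$q\geq2r$, we can insert this into~\eqref{eq:jensen} and obtain~$N_\Gamma(c,a,r)\leq V(1+\log(\rho/r))/\log2$.
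This is at most~$3V\log(\rho/r)$ because~$\rho/r\geq4$.
\qed
\end{proof}

\subsection{Proofs of the upper bounds}\label{sec:proofupper}

It remains to choose the centers.
We do this by repeated splitting at the median, as in the construction of an interval tree~\cite[Section~10.1]{BCKO08}.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:upper}.}
By Lemma~\ref{lem:apriori}, we can extend~$C_0$ to a set~$C\subseteq f(B)$ of at most~$3M^2$ points such that each component of~$f(B)\setminus C$ has~$\Lambda$-measure at most one.
Let~$t\in f(B)\setminus C$.
Since~$m$ is monotone on the component of~$t$, we have~$m\leq m(t)$ between~$t$ and one of its two neighbors in~$C$.
This neighbor has distance at most~$m(t)$ from~$t$.

Arrange~$C$ in a balanced binary search tree with depths~$0,\dots,\Delta$, where~$\Delta\leq\log_2|C|$.
For~$c\in C$, remove the proper ancestors of~$c$ from~$\R$, let~$J_c$ be the resulting open interval that contains~$c$, and let~$S_c\coloneqq\{w\in\C\colon\operatorname{Re}w\in J_c\}$.
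The strips~$S_c$ of the nodes of any given depth are pairwise disjoint.
Define
\[
\kappa_k\coloneqq3R^3\cdot10^{\Delta-k}\qquad\text{for }k=0,\dots,\Delta,
\]
and note that~$\kappa_0=M^{\OO(1)}$.

We \emph{assign}~$t\in f(B)\setminus C$ to the first node~$c$ on its search path that satisfies~$|t-c|\leq\kappa_km(t)$, where~$k$ is the depth of~$c$.
Such a node exists because the search path contains both neighbors of~$t$.
We have~$t\in J_c$, and all proper ancestors of~$c$ have distance more than~$10\kappa_km(t)$ from~$t$.
Hence,
\begin{equation}\label{eq:strip}
\DD\bigl(t,10\kappa_km(t)\bigr)\subseteq S_c.
\end{equation}

Let~$\alpha\coloneqq M^{-14}$.
By Lemma~\ref{lem:apriori}, the levels~$t$ with~$|t-c|\leq\alpha m(t)$ for some~$c\in C$ have total~$\Lambda$-measure~$\OO(1)$.
Every other level belongs to a set
\[
E(c,a)\coloneqq\{t\text{ assigned to }c\colon a\,m(t)\leq|t-c|<2a\,m(t)\},
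\]
where~$a$ is one of the~$\OO(\log M)$ integer powers of two in~$(\alpha/2,\kappa_0]$.

Fix such an~$a$ and a node~$c$ of depth~$k$ with~$E\coloneqq E(c,a)\neq\emptyset$.
For~$s(t)\coloneqq a\log|t-c|$, we have~$1/m\leq2|s'|$ on~$E$, and~$s$ takes each value at most twice.
Thus,~$s(E)$ has Lebesgue measure at least~$\Lambda(E)/4$.
We can therefore greedily choose a non-empty finite set~$F\subseteq E$ with~$|F|\geq\Lambda(E)/(16R^2)$ whose~$s$-values differ pairwise by at least~$2R^2$.
Let~$t^*$ be the point of~$F$ farthest from~$c$, and set
\[
m^*\coloneqq m(t^*),\qquad r\coloneqq|t^*-c|,\qquad(c',a',r')\coloneqq(t^*+R^2m^*,\,R^2,\,3R^2m^*).
\]
Proposition~\ref{prop:many} applies to~$F\setminus\{t^*\}$ with parameters~$(c,a,r)$, and to~$\{t^*\}$ with parameters~$(c',a',r')$.
None of these parameters depends on~$\Gamma$.
Hence, the random variable~$X_c\coloneqq N_\Gamma(c,a,r)+N_\Gamma(c',a',r')$ satisfies
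\begin{equation}\label{eq:lowerX}
\EE[X_c]\geq\frac{|F|}{5R^2}\geq\frac{\Lambda(E(c,a))}{80R^4}.
\end{equation}

Let~$\rho\coloneqq4\kappa_km^*$.
We have~$r\leq\kappa_km^*$,~$r/a<2m^*$, and~$\kappa_k\geq3R^3$.
So Proposition~\ref{prop:few} applies with this radius to both parameter triples.
Both~$c$ and~$c'$ are within distance~$\kappa_km^*$ of~$t^*$, so the discs~$\DD(c,\rho)$ and~$\DD(c',\rho)$ lie in~$S_c$ by~\eqref{eq:strip}.
Further,~$\rho/r$ and~$\rho/r'$ are at most~$8\kappa_0/\alpha=M^{\OO(1)}$.
This shows that, almost surely,
\begin{equation}\label{eq:upperX}
X_c\leq\OO(\log M)\,\nu(S_c).
\end{equation}

For fixed~$a$ and~$k$, we sum~\eqref{eq:upperX} over the nodes of depth~$k$ with~$E(c,a)\neq\emptyset$.
Their strips are disjoint, so~$\sum_cX_c\leq\OO(n\log M)(d-1)^n$ almost surely.
By~\eqref{eq:lowerX},
\[
\sum_{c\text{ of depth }k}\Lambda(E(c,a))\leq\OO(n^5\log M)\,(d-1)^n.
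\]
There are~$\OO(\log^2M)$ pairs~$(a,k)$, so~$\Lambda_f\leq\OO(n^5\log^3M)(d-1)^n$.
The theorem follows from~$\log M=\OO(n^2\log(nd))$.
\qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor}.}
Part~(i) follows from Proposition~\ref{prop:compare}.
On the set in part~(ii), we have~$m\leq\varepsilon$, so its Lebesgue measure is at most~$\varepsilon\Lambda_f$.
\qed

\section{A matching lower bound}\label{sec:lower}

We now fix~$d\geq3$; the notation of this section is independent of the previous two.
In Section~\ref{sec:circuits}, we show that a polynomial can imitate the gradient flow of a function given by a small circuit.
In Section~\ref{sec:block}, we construct a memory block with~$p+1$ variables and almost~$(d-1)^p$ states, together with an expensive circuit that moves it from one state to the next.
We chain many such blocks in Section~\ref{sec:chain}, using only one copy of that circuit, and prove Theorem~\ref{thm:main} in Section~\ref{sec:proofmain}.

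\subsection{Polynomials from circuits}\label{sec:circuits}

A submanifold~$\mathcal M\subseteq\R^n$ is a \emph{non-degenerate critical manifold} of a function~$F$ if~$\nabla F=0$ on~$\mathcal M$ and the kernel of the Hessian of~$F$ equals the tangent space at every point of~$\mathcal M$.
We use the following special case of Fenichel's theorem on slow manifolds.

\begin{proposition}[{\cite[Theorem~9.1]{Fen79}}]\label{prop:fenichel}
Let~$F_0,F_1\colon\R^n\to\R$ be~$C^4$ and let~$\mathcal M$ be a non-degenerate critical~$C^4$ manifold of~$F_0$.
Let~$\gamma\colon[0,T]\to\mathcal M$ be a gradient trajectory of~$F_1|_{\mathcal M}$ with respect to the induced metric.
Then, for small~$\varepsilon>0$, there are gradient trajectories~$\gamma_\varepsilon$ of~$F_0+\varepsilon F_1$ such that~$\gamma_\varepsilon(\,\cdot\,/\varepsilon)\to\gamma$ uniformly on~$[0,T]$ as~$\varepsilon\to0$.
\end{proposition}

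Fenichel's theorem applies because the Hessian is symmetric.
Its non-zero eigenvalues are real, so~$\mathcal M$ is normally hyperbolic.
Its range is the normal space, so the reduced vector field is the orthogonal projection of~$\nabla F_1$.

Let~$\sigma\colon\R\to[0,1]$ be the~$C^4$ function that equals~$0$ on~$(-\infty,0]$, equals~$1$ on~$[1,\infty)$, and is proportional to~$\int_0^uw^4(1-w)^4dw$ for~$u\in[0,1]$.

\begin{definition}
A \emph{circuit} of size~$k$ on~$\R^{n_0}$ is a sequence of functions~$u_1,\dots,u_k$ of~$x\in\R^{n_0}$, called \emph{gates}.
Each gate~$u_i$ is either a polynomial of degree at most two in~$x,u_1,\dots,u_{i-1}$, or is obtained by applying~$\sigma$ to an affine function of these.
The circuit \emph{computes}~$u_k$.
\end{definition}

Note that a single gate may involve arbitrarily many variables.

\begin{proposition}\label{prop:simulate}
There is an absolute constant~$C_1$ with the following property.
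Let~$H=q+u_k$, where~$q$ is a polynomial of degree at most~$d$ on~$\R^{n_0}$ and~$u_k$ is computed by a circuit of size~$k$.
If~$H$ has a gradient trajectory~$[0,T]\to(-2,2)^{n_0}$ of length greater than~$L$, then~$D(n,d)\geq L/(2\sqrt n)$ for all~$n\geq n_0+C_1k$.
\end{proposition}
\begin{proof}
Call a curve \emph{long} if it is defined on a compact interval, has all coordinates in~$(-2,2)$, and has length greater than~$L$.
Since length is lower semicontinuous, every curve that is uniformly close enough to a long curve is long.

We first eliminate~$\sigma$.
With~$u_+\coloneqq\max\{u,0\}$, we can write~$\sigma(u)=\pi_0(u)u_+^5+\pi_1(u)(u-1)_+^5$ for two fixed polynomials~$\pi_0,\pi_1$.
As~$\eta\downarrow0$, the functions~$\bigl((u+\sqrt{u^2+\eta})/2\bigr)^5$ converge to~$u_+^5$ in~$C^1$ on compact sets.
Substituting them in all gates gives smooth functions~$H_\eta$ that converge to~$H$ in the same sense.
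As~$\nabla H$ is locally Lipschitz,~$H_\eta$ has a long gradient trajectory for some~$\eta>0$.
We have~$H_\eta=q+u_l$ for a new sequence of~$l=\OO(k)$ gates.
Each of them has the form~$u_i=g_i$ or~$u_i=\sqrt{g_i}$, where~$g_i$ is a polynomial of degree at most two in~$x,u_1,\dots,u_{i-1}$, and~$g_i>0$ in the second case.

Next, we turn the gates into variables.
Let~$E_i(x,u)$ be~$u_i-g_i$ or~$u_i^2-g_i$, respectively.
These polynomials vanish on the graph of~$x\mapsto u(x)$, and there the matrix~$\partial E/\partial u$ is triangular with non-zero diagonal.
For~$\beta>0$ and~$(x,v,\mu)\in\R^{n_0+2l}$, define
\[
F_0\coloneqq\sum_{i=1}^l\mu_iE_i(x,v/\beta),\qquad F_1\coloneqq q(x)+v_l/\beta,\qquad\mathcal M\coloneqq\{(x,\beta u(x),0)\colon x\in\R^{n_0}\}.
\]
On~$\mathcal M$, the gradient of~$F_0$ vanishes and its Hessian is~$\bigl(\begin{smallmatrix}0&J^\top\\J&0\end{smallmatrix}\bigr)$, where~$J$ is the Jacobian of~$(x,v)\mapsto E(x,v/\beta)$.
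Since~$J$ is surjective,~$\mathcal M$ is a non-degenerate critical manifold.
In the coordinates~$x$ on~$\mathcal M$, the function~$F_1$ equals~$H_\eta$, and the induced metric converges to the Euclidean metric on compact sets as~$\beta\to0$.
So~$F_1|_{\mathcal M}$ has a long gradient trajectory for some~$\beta>0$.

By Proposition~\ref{prop:fenichel}, the polynomial~$F_0+\varepsilon F_1$ has a long gradient trajectory for some~$\varepsilon>0$.
Its degree is at most~$\max\{3,d\}=d$.
We add unused variables to reach dimension~$n$ and shrink all coordinates by the factor~$2\sqrt n$.
Up to a change of time, this yields a gradient trajectory in~$B$ of the required length.
\qed
\end{proof}

\subsection{A single block}\label{sec:block}

The state~$y$ of a block is supposed to follow a real parameter~$s$.
The polynomial~$Q$ holds the state in place at no cost in gates, the steering term~$\Psi$ moves it, and the quadratic polynomial~$e$ tells us whether steering may be needed.

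\begin{lemma}\label{lem:block}
For every~$p\geq2$, there are a polynomial~$Q(y)$ of degree~$d$ on~$\R^{p+1}$, a quadratic polynomial~$e(s,y)$, a function~$\Psi(s,y)$ computed by a circuit of size~$\OO_d(p^2(d-1)^p)$, and a~$C^4$ curve~$\hat y\colon\R\to[-1,1]^{p+1}$ such that the following hold for~$\hat e(s)\coloneqq e(s,\hat y(s))$.
\begin{enumerate}
\item For every~$s\in\R$, the point~$\hat y(s)$ is a non-degenerate critical point of~$Q+\Psi(s,\cdot)$ with value~$0$.
\item If~$\hat e(s)<4$, then~$\Psi(s',\cdot)$ vanishes identically for all~$s'$ near~$s$.
\item There are~$K\geq(d-1)^p/(p+1)$ points~$0=a_1<\dots<a_K=1$ such that~$\hat e(a_k)=0$ for all~$k$, and~$\hat e\geq4$ somewhere in each interval~$(a_k,a_{k+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Chebyshev polynomial~$T_d$ has~$d-1$ non-degenerate critical points in~$(-1,1)$, with value~$1$ at the maxima and~$-1$ at the minima.
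Hence,~$y_0^2+\sum_{i=1}^pT_d(y_i)$ has~$(d-1)^p$ non-degenerate critical points.
The value and the signature of the Hessian at such a point depend only on how many of~$y_1,\dots,y_p$ are minima of~$T_d$.
So there are~$K\geq(d-1)^p/(p+1)>1$ critical points~$v^1,\dots,v^K$ with a common value and a common signature.
We subtract this value to obtain~$Q$.

Choose an affine function~$\ell$ of~$y_1,\dots,y_p$ that takes distinct values~$a_k\coloneqq\ell(v^k)$.
After reordering and normalizing, we have~$0=a_1<\dots<a_K=1$.
Let~$\delta\coloneqq\frac15\min_k(a_{k+1}-a_k)$ and
\[
e(s,y)\coloneqq\frac{(s-\ell(y))^2+y_0^2}{\delta^2}.
\]

We define~$\hat y(s)$ together with a non-singular symmetric matrix~$S(s)$.
For~$|s-a_k|\leq2\delta$, let~$\hat y(s)\coloneqq v^k$ and~$S(s)\coloneqq\nabla^2Q(v^k)$.
We keep both constant on~$(-\infty,0]$ and on~$[1,\infty)$.
On each remaining interval~$[a_k+2\delta,a_{k+1}-2\delta]$, both follow polygonal paths, with each segment parametrized by~$\sigma$ of an affine function of~$s$.

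The path of~$\hat y$ has three segments.
It raises~$y_0$ from~$0$ to~$1$, moves the other coordinates from~$v^k$ to~$v^{k+1}$, and lowers~$y_0$ to~$0$.
On the first and third segment, we have~$|s-\ell(\hat y(s))|\geq2\delta$, and on the second,~$y_0=1\geq2\delta$.
Thus,~$\hat e(s)<4$ implies~$|s-a_k|<2\delta$ for some~$k$.
In particular,~(iii) holds.

The path of~$S$ has to connect two diagonal matrices of equal signature.
One segment at each end reduces this task to matrices with diagonal entries~$\pm1$.
Two entries of opposite sign can be exchanged along the segments
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\longrightarrow\begin{pmatrix}0&1\\1&0\end{pmatrix}\longrightarrow\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
on which the determinant stays negative.
So~$\OO(p)$ segments suffice.

Finally, with~$w\coloneqq y-\hat y(s)$, we define
\[
\Psi(s,y)\coloneqq\tfrac12w^\top S(s)w-\Bigl(Q(\hat y(s))+\nabla Q(\hat y(s))^\top w+\tfrac12w^\top\nabla^2Q(\hat y(s))w\Bigr).
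\]
The second-order Taylor polynomial of~$Q+\Psi(s,\cdot)$ at~$\hat y(s)$ is~$\frac12w^\top S(s)w$, which proves~(i).
For~$|s-a_k|\leq2\delta$, we have~$\Psi(s,\cdot)=0$, which proves~(ii).
All entries of~$\hat y(s)$ and~$S(s)$ are affine combinations of~$\OO(Kp)$ gates, one for each segment.
From these,~$\Psi$ is obtained with~$\OO_d(p^2)$ further gates.
As~$K\leq(d-1)^p$, the size bound follows.
\qed
\end{proof}

\subsection{Chaining the blocks}\label{sec:chain}

Fix~$p\geq2$ and~$b\geq1$.
Our~$n_0\coloneqq b(p+1)+2$ variables are~$\tau,z\in\R$ and~$y^1,\dots,y^b\in\R^{p+1}$.
We define gates
\[
s_1\coloneqq\tau,\qquad e_j\coloneqq e(s_j,y^j),\qquad s_{j+1}\coloneqq1-\sigma(e_j)\qquad\text{for }j=1,\dots,b.
\]
Since~$s_j$ depends only on~$\tau,y^1,\dots,y^{j-1}$, the equations
\[
y^j=\hat y(s_j)\quad(j=1,\dots,b),\qquad z=s_{b+1}
\]
define a~$C^4$ curve~$\Sigma\subseteq\R^{n_0}$ that is a graph over~$\tau\in\R$.
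Let~$\Sigma_0\subseteq[-1,1]^{n_0}$ be its part with~$0\leq\tau\leq1$.

\begin{lemma}\label{lem:long}
The arc~$\Sigma_0$ has length at least~$K^b$.
\end{lemma}
\begin{proof}
On~$\Sigma_0$, the coordinate~$z$ is obtained from~$\tau$ by applying the continuous map~$\zeta\coloneqq1-\sigma\circ\hat e\colon[0,1]\to[0,1]$ exactly~$b$ times.
By Lemma~\ref{lem:block}(iii), there are~$2K-2\geq K$ intervals with disjoint interiors that~$\zeta$ maps onto~$[0,1]$.
By induction and the intermediate value theorem, the~$b$-th iterate of~$\zeta$ has at least~$K^b$ such intervals.
\qed
\end{proof}

Giving each block its own copy of~$\Psi$ would make~$\Sigma$ critical, but would take too many gates.
Instead, we use the shared term
\[
W\coloneqq\Bigl(\sum_{j=1}^b\sigma(e_j-2)\Bigr)\cdot\Psi\Bigl(\sum_{j=1}^b\sigma(e_j-1)\,s_j,\ \sum_{j=1}^b\sigma(e_j-1)\,y^j\Bigr)
\]
and define
\[
H_0\coloneqq\sum_{j=1}^bQ(y^j)+W+(z-s_{b+1})^2.
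\]
Each block contributes a constant number of gates, and each of the~$p+2$ arguments of~$\Psi$ is a single quadratic gate.
Hence,~$H_0-\sum_jQ(y^j)$ is computed by a circuit of size
\begin{equation}\label{eq:size}
\OO(b)+\OO_d\bigl(p^2(d-1)^p\bigr).
\end{equation}

\begin{proposition}\label{prop:critical}
The curve~$\Sigma$ is a non-degenerate critical manifold of~$H_0$.
\end{proposition}
\begin{proof}
Fix a point of~$\Sigma$.
At this point,~$e_j\geq1$ holds for at most one index~$j$.
Indeed,~$e_j\geq1$ implies~$s_{j+1}=0$.
Since~$\hat e(0)=\hat e(1)=0$, it follows that~$e_{j+1}=0$, then~$s_{j+2}=1$ and~$e_{j+2}=0$, and so on.
Let~$j$ be this index if it exists, and an arbitrary index otherwise.

We claim that, in a neighborhood of the point,
\begin{equation}\label{eq:share}
W=\sum_{i=1}^b\Psi(s_i,y^i).
\end{equation}
For~$i\neq j$, we have~$e_i<1$ nearby.
So block~$i$ does not contribute to the sums defining~$W$, and~$\Psi(s_i,y^i)=0$ nearby by Lemma~\ref{lem:block}(ii).
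Since~$\sigma(e_j-2)\neq0$ implies~$\sigma(e_j-1)=1$, we get~$W=\sigma(e_j-2)\Psi(s_j,y^j)$.
If~$e_j>3$ at our point, the first factor equals one nearby.
Otherwise, the second factor vanishes nearby, again by Lemma~\ref{lem:block}(ii).
This proves~\eqref{eq:share}.

We pass to the coordinates~$\tau$,~$w^i\coloneqq y^i-\hat y(s_i)$, and~$w_0\coloneqq z-s_{b+1}$.
This is a triangular~$C^4$ change of coordinates that turns~$\Sigma$ into the~$\tau$-axis.
By~\eqref{eq:share}, we locally have
\[
H_0=w_0^2+\sum_{i=1}^bG(s_i,w^i),\qquad\text{where }G(s,w)\coloneqq Q(\hat y(s)+w)+\Psi(s,\hat y(s)+w).
\]
By Lemma~\ref{lem:block}(i), both~$G(s,0)$ and~$\partial_wG(s,0)$ vanish for all~$s$, and~$\partial_w^2G(s,0)$ is non-singular.
Hence, the gradient of~$H_0$ vanishes on the~$\tau$-axis.
The Hessian there is block diagonal, with the block~$0$ for~$\tau$ and the non-singular blocks~$2$ and~$\partial_w^2G(s_i,0)$ for~$w_0$ and~$w^i$.
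\qed
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proofmain}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
The upper bound follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:compare}.

For the lower bound, note that~$\tau$ has no critical point on~$\Sigma$.
So a gradient trajectory of~$\tau|_\Sigma$ traverses~$\Sigma_0$ in finite time.
By Propositions~\ref{prop:fenichel} and~\ref{prop:critical}, Lemma~\ref{lem:long}, and lower semicontinuity of length, there is~$\varepsilon>0$ such that~$H_0+\varepsilon\tau$ has a gradient trajectory in~$(-2,2)^{n_0}$ of length greater than~$K^b/2$.
We apply Proposition~\ref{prop:simulate} with~$q=\sum_jQ(y^j)+\varepsilon\tau$.
By~\eqref{eq:size}, there is a constant~$C_2$, depending only on~$d$, such that
\[
D(n,d)\geq\frac1{4\sqrt n}\Bigl(\frac{(d-1)^p}{p+1}\Bigr)^b\qquad\text{whenever }n\geq b(p+C_2)+C_2\,p^2(d-1)^p.
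\]
For large~$n$, this condition holds for
\[
p\coloneqq\bigl\lfloor\tfrac12\log_{d-1}n\bigr\rfloor\qquad\text{and}\qquad b\coloneqq\Bigl\lfloor\frac{n-C_2\,p^2\sqrt n}{p+C_2}\Bigr\rfloor.
\]
With this choice,~$bp=n-\OO_d(n/\log n)$ and~$b\log(p+1)=\OO_d(n\log\log n/\log n)$, which gives the claimed bound.
\qed

\section{Future research}

We have determined the growth of~$D(n,d)$ for fixed degree up to a subexponential factor.
For fixed dimension and growing degree, the bound~\eqref{eq:DK} is of order~$d^{n-1}$ and remains better than ours.
A single formula might cover both regimes.

\begin{question}
Is~$D(n,d)$ within a factor polynomial in~$n$ of~$(d-1)^{n-1}$, uniformly in~$d$?
\end{question}

Our long trajectories run along saddles, and their starting points have to be chosen very precisely.
Typical trajectories could be considerably shorter.

\begin{question}
What is the largest exponential rate, over polynomials of degree~$d$, of the median length of a trajectory that starts at a uniformly random point of~$B$ and stops when it leaves~$B$?
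\end{question}

Finally, saddles and multiple isolated critical points are both ruled out by concavity.

\begin{question}
Are there concave polynomials of constant degree with gradient trajectories in~$B$ whose length is exponential in~$n$?
\end{question}

\end{document}
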